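\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\diver}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A short proof of the non-existence of patterns]
{A short proof of the non-existence of patterns for weighted degenerate operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciraolo, Corso and Roncoroni studied a semilinear Neumann problem with
Caffarelli--Kohn--Nirenberg weights, where the quotient of the nonlinearity by the
critical power is non-increasing. They showed that positive bounded weak solutions
are constant, under a convexity condition on the domain and a restriction on the
weights.

We prove their theorems with a single test function: the solution minus a weighted
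mean of itself. This streamlines an argument given by Calanchi, Ciraolo and Messina
for classical solutions of the unweighted problem. No regularity theory is involved,
and both the convexity condition and the restriction on the weights turn out to be
unnecessary. We also characterize the $C^1$ nonlinearities for which the conclusion
holds in every bounded domain.
\end{abstract}

\maketitle

\section{Introduction}

The model for this paper is the Neumann problem
\begin{equation}\label{pb_Laplace}
\begin{cases}
\Delta u+f(u)=0 & \text{in }\Omega\,,\\
u_\nu=0 & \text{on }\partial\Omega\,,
\end{cases}
\end{equation}
in a bounded domain $\Omega\subset\R^d$ with outer normal $\nu$. Its non-constant
solutions are known as \emph{patterns}. Casten and Holland \cite{CH} and Matano
\cite{Matano} proved that every pattern in a convex domain is unstable. For $d\ge3$,
Ciraolo, Corso and Roncoroni \cite{CCR1} excluded all positive bounded patterns in
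convex domains, stable or not, when $f(t)/t^{\frac{d+2}{d-2}}$ is non-increasing.

In \cite{CCR2} the same authors turned to the weighted problem
\begin{equation}\label{pb_CKN}
\begin{cases}
\diver(|x|^{-2a}Du)+|x|^{-bq}f(u)=0 & \text{in }\Omega\,,\\
u_\nu=0 & \text{on }\partial\Omega\,,
\end{cases}
\end{equation}
whose coefficients may vanish or blow up at the origin $O$. The parameters are those
of the Caffarelli--Kohn--Nirenberg inequalities \cite{CKN}:
\begin{equation}\label{parameters}
d\ge3\,,\quad a<a_c:=\frac d2-1\,,\quad a\le b<a+1\,,\quad
q=\frac{2d}{d-2(1+a-b)}\,.
\end{equation}
We assume \eqref{parameters} throughout, and we write
\[
n=\frac{d}{1+a-b}\ge d\,,\qquad
\alpha=\frac{(1+a-b)(a_c-a)}{a_c-a+b}>0\,,\qquad
p=\frac{n+2}{n-2}\,.
\]
The hypothesis on the nonlinearity is that
\begin{equation}\label{Phi}
\Phi(t):=\frac{f(t)}{t^{p}}\quad\text{is non-increasing on }(0,+\infty)\,.
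\end{equation}
For $f$ of class $C^1$ satisfying \eqref{Phi}, Theorems 1.1 and 1.2 of \cite{CCR2}
state that positive bounded weak solutions of \eqref{pb_CKN} are constant in the
following two cases, respectively:
\begin{itemize}
\item[(I)] $\Omega$ is a ball centered at $O$, and $\alpha\le\sqrt{(d-1)/(n-1)}$;
\item[(II)] the second fundamental form of $\partial\Omega$ is at least
$(1-\alpha)\,x\cdot\nu/|x|^2$, and $\alpha<\sqrt{(d-2)/(n-2)}$.
\end{itemize}
The bound in (I) describes the range in which the extremals of the
Caffarelli--Kohn--Nirenberg inequalities are radial \cite{DEL,FS}.

Our purpose is to give a short proof of these results. It uses neither (I) nor (II).

\begin{theorem}\label{thm_CKN}
Let $\Omega\subset\R^d$ be any bounded domain and let $f:(0,+\infty)\to\R$ satisfy
\eqref{Phi}. Then every positive bounded weak solution of \eqref{pb_CKN} is constant.
\end{theorem}

The introduction of \cite{CCR2} conjectures that the range of $\alpha$ in (I) is
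optimal, and asks whether the conclusion fails in convex domains which violate the
curvature bound in (II). By Theorem \ref{thm_CKN}, both questions have a negative
answer. What matters is the way in which $f$ changes sign, as the following
complement shows.

\begin{proposition}\label{prop_sharp}
For $f\in C^1([0,+\infty))$ the following are equivalent:
\begin{itemize}
\item[(i)] in every bounded domain, all positive bounded weak solutions of
\eqref{pb_CKN} are constant;
\item[(ii)] there is no pair $0<s<t$ with $f(s)<0<f(t)$.
\end{itemize}
\end{proposition}

\subsection{Strategy of the proof and plan of the paper}
In \cite{CCR2}, case (II) is deduced from a Riemannian statement. The map
$x\mapsto|x|^{\alpha-1}x$ sends $\Omega$ to a bounded domain $\tilde\Omega$ and
transforms \eqref{pb_CKN} into
\begin{equation}\label{pb_Riem}
\begin{cases}
|x|^{d-n}\diver_g(|x|^{n-d}\nabla w)+f(w)=0 & \text{in }\tilde\Omega\,,\\
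g(\nabla w,\nu_g)=0 & \text{on }\partial\tilde\Omega\,,
\end{cases}
\end{equation}
where gradient, divergence and normal refer to the metric
\[
g_{ij}=\delta_{ij}+\Big(\frac1{\alpha^2}-1\Big)\frac{x_ix_j}{|x|^2}\,.
\]
The main result in this setting, \cite[Theorem 1.4]{CCR2}, is the special case of the
next theorem in which $f$ is $C^1$, $\tilde\Omega$ is convex for $g$, and
$\alpha<\sqrt{(d-2)/(n-2)}$.

\begin{theorem}\label{thm_Riem}
Let $\tilde\Omega\subset\R^d$ be any bounded domain and let $f:(0,+\infty)\to\R$
satisfy \eqref{Phi}. Then every positive bounded weak solution of \eqref{pb_Riem} is
constant.
\end{theorem}

The proof in \cite{CCR2} applies Bochner's formula to $w^{-2/(n-2)}$. It requires a
curvature bound, the analysis of a boundary term, and asymptotic estimates at $O$ for
first and second derivatives. Case (I) needs, in addition, the sharp inequalities on
spheres of \cite{DEL}.

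We instead test the equation with $w-m$, where $m$ is the mean of $w$ with respect to
the measure $w^p\,d\mu$ and $d\mu=|x|^{n-d}dx$. This gives
\begin{equation}\label{id_intro}
\int_{\tilde\Omega}|\nabla w|_g^2\,d\mu
=\int_{\tilde\Omega}\big(\Phi(w)-\Phi(m)\big)(w-m)\,w^p\,d\mu\le0\,,
\end{equation}
and so $w$ is constant.

The closest earlier work is by Calanchi, Ciraolo and Messina
\cite[Theorem 1.2 and Corollary 1.3]{CCM}. They show that classical solutions of the
unweighted problem \eqref{pb_Laplace} are constant in any bounded $C^2$ domain, if
$f\in C^1(\R)$ is the product of a positive function and a non-increasing one. Their
argument has two cases. If $f$ changes sign, they take a zero $\xi$ with
$(t-\xi)f(t)\le0$ and multiply the equation by $u-\xi$. Otherwise they integrate the
equation to obtain $f(u)=0$, which reduces the problem to harmonic functions. The
weighted case with $f\le0$ had been settled in \cite[Remark 1.5]{CCR2} by multiplying
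by $u$.

The observation that such a first-order argument makes convexity and the critical
exponent irrelevant is therefore due to \cite{CCM}. That paper does not treat weights
or weak solutions, although its method can be adapted to them. Our simplification of
that method lies in the choice of the constant, which is computed from the solution:
no zero of $f$ has to be found, there are no cases, and the equation is used once.
Subtracting the ordinary mean is a classical device for Neumann problems with large
diffusion, where it is combined with the Poincar\'e inequality (see \cite{NT,LNT}).
With the weight $w^p$ in the mean, one only needs the pointwise sign in
\eqref{id_intro}, as in the proof of Chebyshev's inequality for oppositely ordered
functions \cite[\S2.17]{HLP}.

\medskip

Section \ref{sec_identity} establishes the identity and Section \ref{sec_proofs}
deduces the two theorems. Proposition \ref{prop_sharp} is proved in Section
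\ref{sec_remarks}. Appendix \ref{appendix} shows that the theorems also hold for a
weaker notion of solution.

\section{An integral identity}\label{sec_identity}

Problems \eqref{pb_CKN} and \eqref{pb_Riem} are both of the form
\begin{equation}\label{pb_general}
\begin{cases}
\diver(A\,Du)+\rho f(u)=0 & \text{in }\Omega\,,\\
A\,Du\cdot\nu=0 & \text{on }\partial\Omega\,,
\end{cases}
\end{equation}
where $A(x)$ is symmetric and positive definite for $x\neq O$, and
$0<\rho\in L^1(\Omega)$; this is checked in Section \ref{sec_proofs}. We write
$|\xi|_A^2=A\xi\cdot\xi$ and denote by
\[
X=\Big\{\varphi\in L^\infty(\Omega)\cap H^1_{\rm loc}(\Omega\setminus\{O\})\,:\
\int_\Omega|D\varphi|_A^2\,dx<+\infty\Big\}
\]
the space of bounded functions of finite energy. Solutions are understood in the usual
variational sense: a \emph{positive bounded weak solution} of \eqref{pb_general} is a
function $u\in X$ such that $u>0$ a.e., $\rho f(u)\in L^1(\Omega)$, and
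\begin{equation}\label{weak}
\int_\Omega A\,Du\cdot D\varphi\,dx=\int_\Omega f(u)\,\varphi\,\rho\,dx
\end{equation}
for all $\varphi\in X$. The condition $\rho f(u)\in L^1(\Omega)$ is automatic when $f$
is continuous on $[0,+\infty)$. Weak solutions have finite energy in \cite{CCR2} as
well; see (A.1) and (A.3) there. The formulation with smooth test functions is covered
in Appendix \ref{appendix}.

\begin{proposition}\label{prop_identity}
Let $u$ be a positive bounded weak solution of \eqref{pb_general}, let
$\Phi(t)=f(t)/t^p$, and set
\[
m=\frac{\int_\Omega u^{p+1}\rho\,dx}{\int_\Omega u^{p}\rho\,dx}\,.
\]
Then
\begin{equation}\label{identity}
\int_\Omega|Du|_A^2\,dx
=\int_\Omega\big(\Phi(u)-\Phi(m)\big)(u-m)\,u^p\rho\,dx\,.
\end{equation}
\end{proposition}

\begin{proof}
Since $u$ is positive and bounded and $0<\rho\in L^1(\Omega)$, we have $0<m<+\infty$.
Taking $\varphi=u-m\in X$ in \eqref{weak} gives
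\[
\int_\Omega|Du|_A^2\,dx=\int_\Omega\Phi(u)\,(u-m)\,u^p\rho\,dx\,.
\]
From the right-hand side we subtract $\Phi(m)\int_\Omega(u-m)\,u^p\rho\,dx$, which is
zero by the choice of $m$.
\end{proof}

\section{Proof of the main theorems}\label{sec_proofs}

\begin{proof}[Proof of Theorems \ref{thm_CKN} and \ref{thm_Riem}]
Problem \eqref{pb_CKN} is \eqref{pb_general} with
\begin{equation}\label{coeff_CKN}
A=|x|^{-2a}\,\mathrm{Id}\,,\qquad \rho=|x|^{-bq}\,.
\end{equation}
Here $\rho$ is integrable on bounded sets, because $d-bq=q(a_c-a)>0$. Since
$\det g=\alpha^{-2}$ is constant, $\diver_g$ is the Euclidean divergence. Hence, after
renaming $w,\tilde\Omega$ as $u,\Omega$, problem \eqref{pb_Riem} is
\eqref{pb_general} with
\begin{equation}\label{coeff_Riem}
A=|x|^{n-d}g^{-1}\,,\qquad \rho=|x|^{n-d}\,.
\end{equation}
Here $\rho$ is bounded on bounded sets, and $g^{-1}$ has eigenvalues $\alpha^2$ and
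$1$.

Thus Proposition \ref{prop_identity} applies to both problems. By \eqref{Phi}, the
integrand on the right of \eqref{identity} is non-positive. Therefore $Du=0$ a.e.\ in
the connected open set $\Omega\setminus\{O\}$, and $u$ is constant.
\end{proof}

\section{Further remarks}\label{sec_remarks}

The power $t^p$ served only as a non-negative factor of $f$. Replacing it by $|f(t)|$
gives one half of Proposition \ref{prop_sharp}; in the unweighted classical setting,
this half is essentially the result of \cite{CCM}. The other half is a standard
phase-plane construction in an annulus far from the origin.

\begin{proof}[Proof of Proposition \ref{prop_sharp}]
Assume (ii). For $t>0$, let $\Psi(t)=-1$ if $f$ is negative somewhere in $(0,t]$, and
$\Psi(t)=1$ otherwise. Then $\Psi$ is non-increasing and $f=|f|\Psi$. Given a positive
bounded weak solution $u$, let $m>0$ be its mean with respect to the measure
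$|f(u)|\rho\,dx$, or $m=1$ if this measure is zero. Testing with $u-m$ as before, we
find
\[
\int_\Omega|Du|_A^2\,dx
=\int_\Omega\big(\Psi(u)-\Psi(m)\big)(u-m)\,|f(u)|\,\rho\,dx\le0\,,
\]
which proves (i).

Conversely, suppose that $f(s)<0<f(t)$ with $0<s<t$. We look for a pattern of the form
$u(x)=y(r)$, with $r=|x|^\alpha/\alpha$. Since $d-2-2a=\alpha(n-2)$ and
$d-bq=\alpha n$, the equation in \eqref{pb_CKN} becomes
\begin{equation}\label{ode}
y''+\frac{n-1}{r}\,y'+f(y)=0\,.
\end{equation}
A primitive $F$ of $f$ satisfies $\min_{[s,t]}F<\min\{F(s),F(t)\}$. By Sard's theorem,
$F$ has a regular value $E$ strictly between these two numbers. Let $(s_1,t_1)$ be a
connected component of $\{F<E\}\cap(s,t)$. Then $F(s_1)=F(t_1)=E$ and
$f(s_1)<0<f(t_1)$. The solution of
\[
z''+f(z)=0\,,\qquad z(0)=s_1\,,\quad z'(0)=0
\]
satisfies $\frac12(z')^2+F(z)=E$, so it oscillates periodically between $s_1$ and
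$t_1$. Fix $0<r_1<r_2$ with $z'(r_1)>0>z'(r_2)$.

Let $y_R$ solve \eqref{ode} with $y_R(R)=s_1$ and $y_R'(R)=0$. As $R\to+\infty$, the
coefficient $(n-1)/r$ tends to zero uniformly for $r\ge R$. By continuous dependence,
$y_R$ exists on $[R,R+r_2]$ for large $R$, and $y_R(R+\cdot)\to z$ in $C^1([0,r_2])$.
So, for large $R$, the function $y_R$ is positive on this interval, $y_R'(R+r_1)>0$,
and $y_R'(R')=0$ for some $R'\in(R+r_1,R+r_2)$. The corresponding $u$ is a positive
non-constant solution of \eqref{pb_CKN} in the annulus $\{R<|x|^\alpha/\alpha<R'\}$, of
class $C^2$ up to the boundary. Hence (i) fails.
\end{proof}

\appendix

\section{Solutions defined away from the origin}\label{appendix}

The class of test functions is not written out in \cite{CCR2}, and smooth ones are used
in \cite{CCR1}. We check here that this choice does not affect the result: it is enough
to have \eqref{weak} for smooth functions vanishing near $O$, with no assumption on the
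energy near $O$. This includes bounded solutions which are classical in
$\overline\Omega\setminus\{O\}$. The condition on $\partial\Omega$ below holds for the
domains of \cite{CCR2}, whose boundaries have a second fundamental form away from $O$.
We denote by $B_\varepsilon$ the ball of radius $\varepsilon$ centered at $O$.

\begin{proposition}
Let $A,\rho$ be given by \eqref{coeff_CKN} or \eqref{coeff_Riem}, and let
$f\in C([0,+\infty))$ satisfy \eqref{Phi}. Let $\Omega$ be a bounded domain which is
Lipschitz near every boundary point other than $O$. Suppose that $u$ is positive and
bounded, belongs to $H^1(\Omega\setminus\overline B_\varepsilon)$ for every
$\varepsilon>0$, and satisfies \eqref{weak} for all
$\varphi\in C_c^\infty(\R^d\setminus\{O\})$. Then $u$ is constant.
\end{proposition}

\begin{proof}
We insert the usual Caccioppoli cutoff in the proof of Proposition
\ref{prop_identity}. For small $\varepsilon>0$, take a smooth $\eta:\R^d\to[0,1]$ with
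$\eta=0$ in $B_\varepsilon$, $\eta=1$ outside $B_{2\varepsilon}$, and
$|D\eta|\le2/\varepsilon$. Let $M=\|u\|_\infty$, and let $m\in(0,M]$ be the mean of $u$
in $\Omega$ with respect to $\eta^2u^p\rho\,dx$.

The function $\varphi=\eta^2(u-m)$ belongs to $H^1(\Omega)$ and vanishes near $O$. By a
partition of unity and reflection in Lipschitz charts, it extends to an $H^1$ function
with compact support in $\R^d\setminus\{O\}$. Since $A$, $\rho$ and $f(u)$ are bounded
in $\Omega$ away from $O$, mollification shows that \eqref{weak} holds for $\varphi$.
By the choice of $m$, this gives
\begin{multline*}
\int_\Omega\eta^2|Du|_A^2\,dx+2\int_\Omega\eta\,(u-m)\,A\,Du\cdot D\eta\,dx\\
=\int_\Omega\big(\Phi(u)-\Phi(m)\big)(u-m)\,\eta^2u^p\rho\,dx\le0\,.
\end{multline*}
As $|u-m|\le M$, the Cauchy--Schwarz inequality yields
\[
\int_\Omega\eta^2|Du|_A^2\,dx\le4M^2\int_\Omega|D\eta|_A^2\,dx
\le C\varepsilon^{\kappa}\,,
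\]
where $C$ does not depend on $\varepsilon$, $\kappa=d-2-2a>0$ for \eqref{coeff_CKN},
and $\kappa=n-2>0$ for \eqref{coeff_Riem}. Letting $\varepsilon\to0$, we obtain $Du=0$
a.e.\ in $\Omega\setminus\{O\}$, so $u$ is constant.
\end{proof}

\end{document}
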